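\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\calA{{\mathcal A}}
\def\calC{{\mathcal C}}
\def\calR{{\mathcal R}}
\def\calX{{\mathcal X}}
\def\calY{{\mathcal Y}}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\modu}{mod}

\begin{document}

\title[Components with Finitely Many Orbits]
{Triangulated Categories with an Auslander-Reiten Component Having Finitely Many Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

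\keywords{Triangulated category, Auslander-Reiten quiver, additive function, infinite radical, hereditary algebra}

\begin{abstract}
We show that one stable Auslander-Reiten component with finitely many $\tau$-orbits controls the whole quiver of a connected, Hom-finite, Krull-Schmidt triangulated category. The component generates the category, Auslander-Reiten triangles exist everywhere, and each of the other components is a shift of the given one or has tree class $A_\infty$. The latter are copies of the regular components of a hereditary algebra. This extends a theorem of Diveris, Purin and Webb from Dynkin type to extended Dynkin and wild type, and answers their question about extended Dynkin components. The proofs combine additive functions with a calculation of the infinite radical.
\end{abstract}

\maketitle

\section{Main results}

Throughout, $k$ is an arbitrary field and $\calC$ is a Hom-finite, Krull-Schmidt, $k$-linear triangulated category. We do not assume that $\calC$ has Auslander-Reiten triangles, nor that it is algebraic. A connected component $\Gamma$ of the Auslander-Reiten quiver of $\calC$ is \textit{stable} if each of its objects is the start of an Auslander-Reiten triangle and also the end of one. The translate $\tau$ then acts on $\Gamma$, and $\Gamma\cong\ZZ T/G$ for a group $G$ and a labelled tree $T$, called the \textit{tree class} \cite{Rie,XZ}.

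Diveris, Purin and Webb \cite[Theorem 1.1]{DPW} proved that if $\calC$ is connected and $T$ is a Dynkin diagram then every indecomposable object of $\calC$ lies in $\Gamma$. For bounded derived categories of algebras this is due to Scherotzke \cite{Sch1}. Our first result replaces the Dynkin condition by the condition that $\Gamma$ has finitely many $\tau$-orbits. This allows every finite tree $T$, as well as components such as $\ZZ\tilde A_{p,q}$ whose tree class is infinite. We write $\calX$ for the full subcategory of finite direct sums of objects in the shifts $\Gamma[i]$, $i\in\ZZ$.

\begin{theorem}\label{main-theorem}
Let $\calC$ be a connected, Hom-finite, Krull-Schmidt triangulated category having a stable component $\Gamma$ with finitely many $\tau$-orbits. Then every object of $\calC$ is the cone of a morphism in $\calX$, and $\calC$ has Auslander-Reiten triangles. Every component which is not a shift of $\Gamma$ has tree class $A_\infty$.
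\end{theorem}

Outside the Dynkin case there always are further components, and we can say exactly what they are. Let $[\calX]$ be the ideal of morphisms which factor through an object of $\calX$. When $H$ is a hereditary algebra, $\reg H$ denotes the category of finite dimensional regular $H$-modules.

\begin{theorem}\label{structure-theorem}
In the situation of Theorem~\ref{main-theorem}, suppose that the tree class of $\Gamma$ is not Dynkin.
\begin{enumerate}
\item $\Gamma\cong\ZZ\Delta$ for a finite labelled quiver $\Delta$ without oriented cycles.
\item There is a finite dimensional hereditary $k$-algebra $H$, with the same labelled graph as $\Delta$, so that $\calC/[\calX]$ is equivalent to a direct sum of copies of $\reg H$, one for each distinct shift of $\Gamma$.
\item The Auslander-Reiten quiver of $\calC$ consists of the distinct shifts of $\Gamma$ together with, for each of them, one copy of the family of all regular components of $H$. These further components are tubes if $\Delta$ is extended Dynkin, and have the form $\ZZ A_\infty$ otherwise.
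\end{enumerate}
\end{theorem}

Thus the pattern found by Happel \cite{Hap} in the derived category of a hereditary algebra is forced by the shape of one component. The closest earlier result we know of is \cite[Theorem 1.3]{DPW}. It says that if a stable component is joined by a non-zero morphism to one of extended Dynkin tree class, then its own tree class is extended Dynkin, $A_\infty$, $B_\infty$, $C_\infty$, $D_\infty$ or $A_\infty^\infty$. It is asked in \cite[Question 1.4]{DPW} whether two different extended Dynkin diagrams can occur in this way, and whether the second tree class must be $A_\infty$ when it differs from the first. The answers are no and yes, respectively, and the morphism between the components is not needed.

\begin{corollary}\label{extended-corollary}
If $\calC$ is connected and has a stable component $\Gamma$ of extended Dynkin tree class, then every component of its Auslander-Reiten quiver is a shift of $\Gamma$ or a tube.
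\end{corollary}

\begin{proof}
The tree class is finite, so Theorem~\ref{structure-theorem} applies. The tree class of $\ZZ\Delta$ is the universal cover of the graph of $\Delta$, and being finite it equals that graph. Hence $\Delta$ is extended Dynkin.
\end{proof}

The main work lies in the next theorem, which computes the dimensions of the morphism spaces in $\calX$. Let $I=\bigcap_n\Rad^n$ be the infinite radical of $\calC$, and put
$$
\calA(X,Y)=\Hom(X,Y)/I(X,Y),\qquad a(X,Y)=\dim\calA(X,Y).
$$
On $\calX$ the numbers $a(X,Y)$ are obtained by the usual knitting procedure, as Lemma~\ref{exact-lemma} will show.

\begin{theorem}\label{hom-theorem}
Let $\Gamma$ be a stable component with finitely many $\tau$-orbits whose tree class is not Dynkin. For all $X,Y\in\calX$,
$$
\dim\Hom(X,Y)=a(X,Y)+a(Y,\tau X[1]).
$$
\end{theorem}

We give two applications to algebras, which are proved in Section~\ref{algebra-section}.

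\begin{corollary}\label{algebra-corollary}
Let $A$ be an indecomposable finite dimensional $k$-algebra.
\begin{enumerate}
\item If $D^b(\modu A)$ has a stable component with finitely many $\tau$-orbits and non-Dynkin tree class, then $A$ is derived equivalent to a hereditary algebra.
\item Suppose that $A$ is self-injective with $s$ simple modules, and that its stable Auslander-Reiten quiver has a component with finitely many $\tau$-orbits and non-Dynkin tree class. Then this quiver consists of $n$ copies of $\ZZ\Delta$ and $n$ copies of the family of regular components of a hereditary algebra of type $\Delta$, for some $\Delta$ and some $n\le 2s$.
\end{enumerate}
\end{corollary}

In the setting of (1), Scherotzke \cite{Sch2} showed that there are only finitely many stable components of extended Dynkin tree class up to shift. We see that there is at most one. For special biserial algebras with a component of extended Dynkin type, the description of the quiver in (2) is due to Erdmann and Skowro\'nski \cite{ES}.

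As in \cite{DPW}, $\calC$ is called \textit{connected} if its indecomposable objects cannot be divided into two non-empty classes with only zero morphisms between them. In proving Theorem~\ref{structure-theorem} we apply this only to classes closed under shift, so it is enough there that $\calC$ is not the direct sum of two non-zero triangulated subcategories. A \textit{tube} is a quiver $\ZZ A_\infty/\langle\tau^r\rangle$ with $r\ge1$. We write $D=\Hom_k(-,k)$, and $\add S$ for the category of summands of finite direct sums of copies of $S$. Modules are right modules. Background may be found in \cite{ARS,Hap}.

\section{Additive functions}

From now on $\Gamma$ is a stable component with finitely many $\tau$-orbits whose tree class is not Dynkin. These hypotheses pass to $\calC^{\rm op}$, so each statement has a dual. A \textit{vertex} is an indecomposable object of $\calX$, up to isomorphism, and a \textit{mesh} is an Auslander-Reiten triangle
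\begin{equation}\label{mesh}
U\xrightarrow{\alpha}V\xrightarrow{\beta}W\xrightarrow{\gamma}U[1]
\end{equation}
in $\calX$. Integer valued functions on vertices are extended to direct sums by adding their values. The \textit{defect} of $\phi$ on (\ref{mesh}) is $\phi(U)+\phi(W)-\phi(V)$. We call $\phi$ \textit{additive} if its defects are zero and \textit{subadditive} if they are non-negative.

For an object $M$ put $f_M=\dim\Hom(M,-)$ and $g_M=\dim\Hom(-,M)$, and if $M$ is indecomposable put $d_M=\dim\End(M)/\Rad\End(M)$. The following is \cite[Lemma 2.2]{DPW}.

\begin{lemma}\label{defect-lemma}
Let $M$ be indecomposable. The defect of $f_M$ on (\ref{mesh}) is $d_M$ times the number of terms of the list $M,M[1]$ isomorphic to $W$. The defect of $g_M$ is $d_M$ times the number of terms of the list $M,M[-1]$ isomorphic to $U$.
\end{lemma}

Let $\calR$ be the full subcategory of objects with no non-zero summand in $\calX$. By the lemma, $M\in\calR$ if and only if $g_M$ is additive on $\calX$.

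We will use Serre duality \cite[Section I.2]{RV} in the following form. For a vertex $X$ put $\nu X=\tau X[1]$. The connecting morphism $X\to\nu X$ of the mesh ending at $X$ factors through every non-zero morphism starting at $X$, and through every non-zero morphism ending at $\nu X$. Composition, followed by a linear form which is non-zero on the connecting morphism, therefore gives a perfect pairing
\begin{equation}\label{serre}
\Hom(N,\nu X)\times\Hom(X,N)\to k
\end{equation}
for every $N\in\calC$. These pairings make $\nu$, and hence $\tau$, into self-equivalences of $\calX$. In particular $d_X=d_{\tau X}=d_{X[1]}$.

We also use two facts from \cite{HPR}. A connected labelled graph with a positive subadditive function which is not additive is a Dynkin diagram or $A_\infty$. A finite connected labelled graph with a positive additive function is an extended Dynkin diagram. On a connected graph, a non-zero, non-negative subadditive function is automatically positive.

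\begin{lemma}\label{support-lemma}
For $X\in\Gamma$ the functions $f_X$ and $g_X$ have infinite support on $\Gamma$. No vertex is $\tau$-periodic.
\end{lemma}

\begin{proof}
The neighbours of a periodic vertex are periodic, so either $\Gamma$ is finite or it has no periodic vertex. It is thus enough to prove the first statement. If $f_X$ has finite support, then in either case the sum of the $f_{X'}$, with $X'$ ranging over the $\tau$-orbit of $X$, is a well-defined function on $\Gamma$. It is $\tau$-invariant, non-negative and subadditive, but not additive. It induces such a function on $T$, so $T$ is Dynkin or $A_\infty$. The first is excluded, and so is the second because automorphisms of $\ZZ A_\infty$ preserve each of its infinitely many $\tau$-orbits. The case of $g_X$ is dual.
\end{proof}

The next lemma is a version for our situation of a theorem of Zhang \cite{Zha}. We give a direct proof.

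\begin{lemma}\label{level-lemma}
The quiver $\Gamma$ has no oriented cycles. There is an integer valued function $h$ on its vertices with $h(\tau^{-1}X)=h(X)+1$ for all $X$, and with $h(X)\le h(Y)\le h(X)+1$ for all arrows $X\to Y$. Consequently $\Gamma\cong\ZZ\Delta$, where $\Delta$ is the full subquiver on $h^{-1}(0)$.
\end{lemma}

\begin{proof}
We first show that there is no path $X_0\to\cdots\to X_\ell=\tau^rX_0$ with $\ell>0$ and $r\ge0$. Suppose there is, take $\ell$ minimal, and extend the path in both directions by $X_{i+\ell}=\tau^rX_i$. Then $X_{i+1}\not\cong\tau^{-1}X_{i-1}$ for all $i$. For $\ell\le2$ this holds because no vertex is periodic. For $\ell\ge3$ an isomorphism would give a path of length $\ell-2$ from $X_{i+1}$ to $\tau^{r+1}X_{i+1}$.

Put $Y_{i,j}=\tau^{-j}X_{i-j}$ and $c(i,j)=f_{X_0}(Y_{i,j})$. The mesh from $Y_{i,j}$ to $Y_{i+1,j+1}$ has $Y_{i+1,j}\oplus Y_{i,j+1}$ as a summand of its middle term, so
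$$
c(i,j)+c(i+1,j+1)-c(i+1,j)-c(i,j+1)\ge0,
$$
with strict inequality when $i=j=-1$. Also $c(i+s,j+r)=c(i,j)$, where $s=\ell+r$. If $r=0$, summing over $-s\le i<0$ with $j=-1$ gives $0>0$. If $r>0$ put $c_n=c(ns,0)$. Summing over $(n-1)s\le i<ns$ and $-r\le j<0$ gives $2c_n\ge c_{n-1}+c_{n+1}$, strictly when $n=0$. This is impossible, since a non-negative concave sequence indexed by $\ZZ$ is constant.

Now $\Gamma$ is connected and has arrows, since $T\ne A_1$. Hence there is a path from any vertex to any $\tau$-orbit, and from any $X$ to $\tau^{-1}X$. Fix $Z\in\Gamma$ and let $h(X)$ be the least $n$ for which there is a path, possibly of length zero, from $X$ to $\tau^{-n}Z$. A least $n$ exists: there is a path from $Z$ to some $\tau^{-m}X$, and then $n+m\ge0$ by what we have shown. Clearly $h(\tau^{-1}X)=h(X)+1$, and $h$ does not decrease along arrows. An arrow $X\to Y$ gives an arrow $Y\to\tau^{-1}X$, whence $h(Y)\le h(X)+1$.
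\end{proof}

This proves Theorem~\ref{structure-theorem}(1). We choose such a function $h$ on each distinct shift of $\Gamma$, and call $h(X)$ the \textit{level} of $X$. A statement about the vertices of a component holds \textit{far to the right} if it holds for all vertices of sufficiently large level, and similarly on the left. As there are finitely many orbits, this does not depend on the choice of $h$ and is compatible with shift. A function is \textit{additive in levels $\ge n$} if it has defect zero on the meshes with $h(U)\ge n$.

\begin{lemma}\label{additive-lemma}
\begin{enumerate}
\item Every function on the vertices of $\Gamma$ of level $n$ extends uniquely to an additive function on $\Gamma$. A function additive in levels $\ge n$ is determined in those levels by its values in level $n$.
\item If $\Gamma$ has a non-zero, non-negative, $\tau$-periodic additive function then $\Delta$ is extended Dynkin.
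\item If $\Delta$ is extended Dynkin, the $\tau$-invariant additive functions are rational multiples of one such function $\delta$, which is everywhere positive. There is $m>0$ such that for each additive $\phi$ there is a rational number $\lambda$ with $\phi\tau^{-mn}=\phi+n\lambda\delta$ for all $n\in\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows by induction along the arrows, since each level is finite and there are no oriented cycles. For (2), sum the translates of the function over a period and apply \cite{HPR} to $\Delta$. For (3), the values of an additive function in consecutive levels are related by a Coxeter transformation. By \cite[Section 1]{DR} its fixed space is spanned by a positive vector, and it has finite order $m$ modulo that space.
\end{proof}

\section{The infinite radical}

For a mesh (\ref{mesh}) and any object $N$ we have $\Rad^{n+1}(N,W)=\beta\Rad^n(N,V)$, and dually. Since morphism spaces are finite dimensional, it follows that
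\begin{equation}\label{divisible}
I(N,W)=\beta I(N,V),\qquad I(U,N)=I(V,N)\alpha.
\end{equation}
The formulas for $\Rad^{n+1}$ have two further consequences. First, the restriction of $I$ to $\calX$ is the infinite radical of $\calX$, so $a(\tau X,\tau Y)=a(X,Y)$. Second, if $X,Y$ are indecomposable, one of them is in $\calX$, and $a(X,Y)\ne0$, then there is a path from $X$ to $Y$. Thus $I$ contains all morphisms between $\calX$ and $\calR$, all morphisms between different shifts of $\Gamma$, and all morphisms which lower the level. We will use this without comment.

\begin{lemma}\label{a-support-lemma}
For $X\in\Gamma$ the functions $a(-,X)$ and $a(X,-)$ have infinite support.
\end{lemma}

\begin{proof}
By composing right almost split morphisms we obtain $e_n:X_n\to X$, with $X_n$ a sum of vertices of $\Gamma$, so that $\Rad^n(-,X)=e_n\Hom(-,X_n)$. If $a(-,X)$ has finite support then $\Rad^n(-,X)=I(-,X)$ on $\Gamma$ for some $n$. Then $e_n\in\Rad^{n+1}$, so $e_n=e_nr$ with $r\in\Rad\End(X_n)$, and $e_n=0$. Hence $g_X=a(-,X)$ on $\Gamma$, contrary to Lemma~\ref{support-lemma}. The other case is dual.
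\end{proof}

The next two lemmas are in the spirit of the work of Igusa and Todorov \cite{IT} on radical layers of representable functors.

\begin{lemma}\label{triangle-lemma}
Let $Z\in\Gamma$ have level $\ge n$. There is a triangle
$$
Q_1\xrightarrow{q}Q_0\xrightarrow{e}Z\xrightarrow{w}Q_1[1]
$$
in which $Q_0$ and $Q_1$ are sums of vertices of $\Gamma$ of level $n$, such that
\begin{enumerate}
\item $\phi(Z)=\phi(Q_0)-\phi(Q_1)$ whenever $\phi$ is additive in levels $\ge n$;
\item $I(N,Z)=eI(N,Q_0)$ for all $N\in\calC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider triangles satisfying (1) and (2) in which $Q_0,Q_1$ are sums of vertices of $\Gamma$ of level $\ge n$, $q$ is radical, and $\Hom(X,e)$ is surjective for all but finitely many vertices $X$ of $\calX$. One is given by $e=1_Z$.

Suppose that $Q_0=Q\oplus W$ with $W$ a vertex of level $>n$. Replace $e$ by $e(1\oplus\beta):Q\oplus V\to Z$. By the octahedral axiom the new first term $Q_1'$ lies in a triangle $U\to Q_1'\to Q_1\to U[1]$ whose last morphism is, up to sign, a component of $q$ followed by $\gamma$. This is zero because $q$ is radical, so $Q_1'\cong Q_1\oplus U$. After removing from $Q_1'\to Q\oplus V$ a maximal direct summand which is an isomorphism, we again have a triangle of the kind considered, by (\ref{divisible}). There are only finitely many paths to $Z$ from vertices of level $\ge n$, so the process stops. At that point all summands of $Q_0$ have level $n$.

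For all but finitely many vertices $X$ we have $\Hom(X,w)=0$, and hence $\Hom(w,\nu X)=0$ by (\ref{serre}). So for all but finitely many vertices $X$, every morphism $Q_1\to X$ factors through $q$. If $Q_1$ had a summand $Y$ of level $>n$, the restriction of $q$ to $Y$ would lie in $I$, and $a(Y,-)$ would have finite support. This contradicts Lemma~\ref{a-support-lemma}.
\end{proof}

\begin{lemma}\label{exact-lemma}
For a mesh (\ref{mesh}) and a vertex $X$ the sequences
$$
0\to\calA(W,X)\to\calA(V,X)\to\Rad(U,X)/I(U,X)\to0,
$$
$$
0\to\calA(X,U)\to\calA(X,V)\to\Rad(X,W)/I(X,W)\to0
$$
are exact.
\end{lemma}

\begin{proof}
By duality it suffices to treat the first, and we may suppose that $X$ and the mesh lie in $\Gamma$. It is exact on the right because $\alpha$ is left almost split. If $g\alpha\in I$ then $g\alpha=g'\alpha$ with $g'\in I$, and $g-g'$ factors through $\beta$. This gives exactness in the middle.

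Suppose that $f:W\to X$ has $f\beta\in I$. Apply Lemma~\ref{triangle-lemma} to $X$, with $n$ less than the levels of $X$ and $U$. Then $wf\beta=0$, so $wf=t\gamma$ for some $t:U[1]\to Q_1[1]$. Since $U$ is not a summand of $Q_1$ we have $t\gamma=0$. Thus $f$ factors through a morphism $W\to Q_0$, and this lies in $I$.
\end{proof}

It follows that $a(X,-)$ has defect $d_X$ on the mesh ending at $X$, that $a(-,X)$ has defect $d_X$ on the mesh starting at $X$, and that all their other defects are zero. For $X,Y\in\calX$ define
\begin{align*}
\langle X,Y\rangle&=a(X,Y)-a(Y,\tau X),\\
b(X,Y)&=\dim\Hom(X,Y)-a(X,Y)-a(Y,\nu X).
\end{align*}
Comparing defects, with the help of Lemma~\ref{defect-lemma}, we see that both functions are additive in each variable. Both are unchanged when $\tau$ or $[1]$ is applied to the two variables together. Theorem~\ref{hom-theorem} says that $b=0$.

Let $S$ be the direct sum of the vertices of $\Gamma$ of level $0$. Put $H=\calA(S,S)$, and let $\Phi=\calA(S,-):\calC\to\modu H$. This functor vanishes on all indecomposable objects other than the vertices of $\Gamma$ of level $\ge0$. We regard the dimension vector of an $H$-module as a function on the vertices of level $0$, taking dimensions over $k$.

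We recall some facts about a connected hereditary algebra which is not of Dynkin type; see \cite[Chapter VIII]{ARS} and \cite{DR,Rin}. Its Coxeter transformation $c$ sends the dimension vector of each indecomposable projective to minus that of the corresponding injective. An indecomposable module with dimension vector $x$ is preprojective if and only if $c^nx$ has a negative entry for some $n>0$, is preinjective if and only if this happens for some $n<0$, and otherwise is regular. There are no non-zero maps from regular to preprojective modules, or from preinjective to regular modules. The regular components are tubes in the extended Dynkin case and have the form $\ZZ A_\infty$ otherwise.

\begin{lemma}\label{hereditary-lemma}
\begin{enumerate}
\item $H$ is hereditary, with the labelled graph of $\Delta$.
\item $\calA(Z,X)\cong\Hom_H(\Phi Z,\Phi X)$ for $Z,X\in\Gamma$ of level $\ge0$.
\item If an additive function $\phi$ restricts to $x$ in level $0$, then $\phi\tau^{-1}$ restricts to $cx$.
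\item For $X\in\Gamma$, the module $\Phi X$ is preprojective or zero, and $D\calA(X,S)$ is preinjective or zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $W$ has level $0$, Lemma~\ref{exact-lemma} shows that the radical of the projective module $\Phi W$ is $\Phi V$. The summands of $V$ have level $0$ or $-1$, so $\Phi V$ is projective, with the multiplicities recorded by $\Delta$.

(2) For $Z$ of level $0$ this is Yoneda's lemma. If $Z=W$ has positive level then $\Phi U\to\Phi V\to\Phi W\to0$ is exact. Apply $\Hom_H(-,\Phi X)$, compare with the first sequence of Lemma~\ref{exact-lemma}, and use induction along the arrows.

(3) For $X,Y$ of level $0$ we have $\langle X,Y\rangle=a(X,Y)$ and $\langle\tau^{-1}X,Y\rangle=-a(Y,X)$. As functions of $X$, these are the dimension vector of the projective $\Phi Y$ and minus that of the injective $D\calA(Y,S)$. So (3) holds for the functions $\langle-,Y\rangle$, and these span the additive functions rationally.

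(4) If $X$ has level $\ge0$ then $\Phi X$ is indecomposable by (2), and its dimension vector is the restriction of $\langle-,X\rangle$. Since $\langle\tau^{-1}X,X\rangle<0$, it is preprojective by (3). The other statement is dual.
\end{proof}

\section{Proof of Theorem~\ref{hom-theorem}}

We begin with a construction which will be used again in the next section. Let $\calY$ be the union of one or two shifts of $\Gamma$, and let $S_n$ be the sum of the vertices of $\calY$ of level $n$. Fix an object $M\in\calC$. For $X\in\calX$ let $L_n(X)\subseteq\Hom(X,M)$ be the span of the composites
$$
X\xrightarrow{f}S_n\to M\qquad\text{with } f\in I.
$$
Suppose that $M$ has no summand in $\calY$ of level $\ge n$. By repeated use of left almost split morphisms, every morphism $S_n\to M$ factors through $\add S_{n+1}$, and so $L_n\subseteq L_{n+1}$. The reverse inclusion follows from Lemma~\ref{triangle-lemma}(2). We write $L$ for the common value of the $L_n$ for such $n$, and put $l(X)=\dim L(X)$. By (\ref{divisible}),
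\begin{equation}\label{L-onto}
L(V)\to L(U)\quad\text{is surjective for every mesh.}
\end{equation}
We say that the levels are \textit{adapted} to $M$ if $M$ has no summand in $\calY$ of level $\ge0$, and both $g_M$ and $l$ are additive on $\calY$ in levels $\ge0$.

\begin{lemma}\label{approximation-lemma}
The levels become adapted to $M$ on subtracting a sufficiently large constant from $h$. Suppose that they are adapted, and let
$$
K\xrightarrow{\kappa}P_0\xrightarrow{\pi}M\to K[1]
$$
be a triangle with $P_0\in\add S_0$ and $\Hom(S_0,\pi)$ surjective. Then $K\cong P_1\oplus K'$ with $P_1\in\add S_0$, in such a way that for $X\in\calY$ far to the right
\begin{align}
\langle X,P_0\rangle-\langle X,P_1\rangle&\ge0,\label{positive}\\
b(X,P_0[1])-b(X,P_1[1])&=\dim\Hom(X,K'[1])+l(X[-1]).\label{count}
\end{align}
\end{lemma}

\begin{proof}
We can certainly arrange that $M$ has no summand in $\calY$ of level $\ge0$. Assume only this for the moment, and take a triangle as in the statement, which exists by Hom-finiteness. Then $L(X)=\pi I(X,P_0)$. For $X$ far to the right in any given shift of $\Gamma$ we have $I(X,P_0)=\Hom(X,P_0)$, and likewise for $X[-1]$. So $\Hom(X,\pi)$ and $\Hom(X,\pi[1])$ have ranks $l(X)$ and $l(X[-1])$, and the long exact sequence gives
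\begin{equation}\label{long}
g_{K[1]}(X)=g_M(X)-l(X)+g_{P_0[1]}(X)-l(X[-1]).
\end{equation}
By Lemma~\ref{defect-lemma} the three functions $g$ are additive far to the right, and hence so is $l(X)+l(X[-1])$. Now $L(W)\to L(V)$ is injective for every mesh in which $U[1]$ is not a summand of $M$. Together with (\ref{L-onto}) this shows that both $l(X)$ and $l(X[-1])$ have defects $\le0$ far to the right. Therefore each is additive far to the right, which proves the first statement.

Now suppose that the levels are adapted. In this proof we write $\Phi=\calA(S_0,-)$. The algebra $\calA(S_0,S_0)$ is a product of one or two hereditary algebras, to each of which Lemma~\ref{hereditary-lemma} applies. Since $L(S_0)=\pi I(S_0,P_0)$, the sequence
\begin{equation}\label{presentation}
\Phi K\to\Phi P_0\to\Hom(S_0,M)/L(S_0)\to0
\end{equation}
is exact. The image of the first map is projective, say isomorphic to $\Phi P_1$ with $P_1\in\add S_0$, and so $\Phi P_1$ is a summand of $\Phi K$. By Lemma~\ref{hereditary-lemma}(2), the indecomposable objects on which $\Phi$ does not vanish are sent to indecomposable modules, and non-isomorphic ones to non-isomorphic modules. Hence $K\cong P_1\oplus K'$ for some $K'$.

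By (\ref{presentation}) the equation
$$
g_M(X)-l(X)=\langle X,P_0\rangle-\langle X,P_1\rangle
$$
holds for $X\in\calY$ of level $0$. By additivity it holds in all levels $\ge0$, and this gives (\ref{positive}). Far to the right $a(X,P_i)=a(X,P_i[1])=0$, so that
$$
g_{P_i[1]}(X)=b(X,P_i[1])+a(P_i,\tau X)=b(X,P_i[1])-\langle X,P_i\rangle.
$$
Substituting the last two equations in (\ref{long}) gives (\ref{count}).
\end{proof}

To prove Theorem~\ref{hom-theorem} it is enough to show that $b(X_0,-)$ vanishes on $\Gamma$ for every vertex $X_0$ of $\calX$. Let $\Gamma'$ be the component of $X_0$. We take
$$
M=\nu X_0,\qquad\calY=\Gamma\cup\Gamma'[1],
$$
with levels adapted to $M$, and proceed in three steps.

\medskip
Step 1: We show that if $L(X_0)\ne0$ then $\Delta$ is extended Dynkin. The argument is adapted from Kerner's proof \cite{Ker} that $\Hom(R,\tau^{-n}R')=0$ for large $n$, when $R$ and $R'$ are regular modules over a wild hereditary algebra.

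By (\ref{L-onto}), every vertex at which $L$ is non-zero has an immediate successor at which $L$ is non-zero. Since there are finitely many orbits and no oriented cycles, there is $X_1\in\Gamma'$ such that
\begin{equation}\label{persist}
L(\tau^{-n}X_1)\ne0\quad\text{for infinitely many } n>0.
\end{equation}
For each such $n$ put $N_n=\nu\tau^{-n}X_1$. There is a non-zero composite $\tau^{-n}X_1\to S_0\to M$, so by (\ref{serre}) there is $\eta_n:M\to N_n$ with $\Hom(S_0,\eta_n)\ne0$. Let $\epsilon_n$ be the additive function on $\calY$ whose value at each vertex $Y$ of level $0$ is the rank of $\Hom(Y,\eta_n)$. We claim that
\begin{equation}\label{bound}
0\le\epsilon_n(Z)\le\dim\Hom(Z,N_n)\quad\text{for } Z\in\calY\text{ of level}\ge0.
\end{equation}

Take the triangle of Lemma~\ref{triangle-lemma} for $Z$, with $Q_0,Q_1$ in level $0$. The kernel of $\Hom(q,M)$ has dimension at most $g_M(Z)=g_M(Q_0)-g_M(Q_1)$, so $\Hom(q,M)$ is surjective. Therefore composition with $q$ also gives a surjection
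$$
\eta_n\Hom(Q_0,M)\to\eta_n\Hom(Q_1,M).
$$
Its kernel has dimension $\epsilon_n(Q_0)-\epsilon_n(Q_1)=\epsilon_n(Z)$, and consists of morphisms $Q_0\to N_n$ which factor through $e:Q_0\to Z$. This proves (\ref{bound}).

In level $0$ we have $0\le\epsilon_n\le g_M$. Hence a single non-zero function $\epsilon$ occurs as $\epsilon_n$ for infinitely many $n$. For these $n$, and for $Y$ of level $0$, (\ref{bound}) gives
$$
0\le\epsilon(\tau^{-n}Y)\le\dim\Hom(Y,\nu X_1).
$$
The bound does not depend on $n$, so two of the functions $\epsilon\tau^{-n}$ agree in level $0$, and hence everywhere. Thus $\epsilon$ is periodic, and by (\ref{bound}) it is non-negative. Lemma~\ref{additive-lemma}(2), applied to a component on which $\epsilon\ne0$, shows that $\Delta$ is extended Dynkin.

\medskip
Step 2: We show that $L(X_0)=0$. Suppose not, so that (\ref{persist}) holds and $\Delta$ is extended Dynkin. Let $P_0,P_1$ be as in Lemma~\ref{approximation-lemma} and $m$ as in Lemma~\ref{additive-lemma}(3). For each component $\Lambda$ of $\calY$ let $\delta_\Lambda$ be the function $\delta$ on $\Lambda$, extended by zero to $\calY$.

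Let $Y\in\Lambda$. On $\Lambda$ the additive function $\langle Y,-\rangle$ is non-zero, is $\ge0$ far to the right and is $\le0$ far to the left. So the number $\lambda$ attached to it by Lemma~\ref{additive-lemma}(3) is positive. As the function vanishes off $\Lambda$, we have
$$
\langle\tau^{-mn}Y,P_i\rangle=\langle Y,\tau^{mn}P_i\rangle=\langle Y,P_i\rangle-n\lambda\delta_\Lambda(P_i).
$$
Taking $n$ large, we deduce from (\ref{positive}) that
\begin{equation}\label{delta}
\delta_\Lambda(P_0)\le\delta_\Lambda(P_1).
\end{equation}

Next fix $X\in\calY$. For $Z$ far to the right in any component, $a(Z,\nu X)=0$ and so $b(X,Z)\ge0$. For $Z$ far to the left, $a(X,Z)=0$ and $\dim\Hom(X,Z)=\dim\Hom(Z,\nu X)\ge a(Z,\nu X)$, so again $b(X,Z)\ge0$. By Lemma~\ref{additive-lemma}(3), the additive function $b(X,-)$ is therefore invariant under $\tau^m$ and non-negative. It follows that there are numbers $\mu_\Lambda\ge0$, depending on $X$, with
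$$
\sum_{j=0}^{m-1}b(\tau^{-j}X,Z[1])=\sum_{j=0}^{m-1}b(X,\tau^jZ[1])=\sum_\Lambda\mu_\Lambda\delta_\Lambda(Z)
$$
for all $Z\in\calY$. When $X$ is far to the right, (\ref{count}) and (\ref{delta}) now give
$$
\sum_{j=0}^{m-1}l(\tau^{-j}X[-1])\le\sum_\Lambda\mu_\Lambda\bigl(\delta_\Lambda(P_0)-\delta_\Lambda(P_1)\bigr)\le0.
$$
Taking $X\in\Gamma'[1]$, we see that $L$ vanishes far to the right in $\Gamma'$. This contradicts (\ref{persist}).

\medskip
Step 3: We show that $b(X_0,-)=0$ on $\Gamma$. For $n\ge0$, Step 2 says that $I(X_0,S_n)$ is orthogonal to the whole of $\Hom(S_n,\nu X_0)$ under the perfect pairing (\ref{serre}). Hence $I(X_0,S_n)=0$. So the additive function
$$
b(X_0,Z)=\dim I(X_0,Z)-a(Z,\nu X_0)
$$
vanishes far to the right in $\Gamma$, and therefore on all of $\Gamma$. Theorem~\ref{hom-theorem} is proved.

\begin{corollary}\label{square-corollary}
Let $X,Y\in\calX$ and $N\in\calC$.
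\begin{enumerate}
\item If $f\in I(X,Y)$ and $g\in I(Y,N)$ then $gf=0$.
\item $I(X,Y)\cong D\calA(Y,\nu X)$, naturally in $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
By repeated use of (\ref{divisible}), $g$ factors through a sum $Y'$ of vertices of arbitrarily large level in the components of the summands of $Y$. When these levels are large enough, $\dim I(X,Y')=a(Y',\nu X)=0$. This proves (1). By (1), the pairing (\ref{serre}) embeds $I(X,Y)$ in $D\calA(Y,\nu X)$, and the dimensions agree by Theorem~\ref{hom-theorem}.
\end{proof}

\section{Proof of Theorems~\ref{main-theorem} and \ref{structure-theorem}}\label{structure-section}

When the tree class is Dynkin, Theorem~\ref{main-theorem} follows from \cite[Theorem 1.1]{DPW}. We therefore keep our standing hypotheses, and suppose also that $\calC$ is connected. Let $S$, $H$ and $\Phi$ be as in Lemma~\ref{hereditary-lemma}. For each shift $\Lambda$ of $\Gamma$, let $\calR_\Lambda$ consist of the direct sums of indecomposable objects $M\in\calR$ for which $g_M$ is non-zero on $\Lambda$. Thus $\calR_{\Gamma[i]}=\calR_\Gamma[i]$. For $M\in\calR$ put $FM=\Hom(S,M)$, which is an $H$-module by Corollary~\ref{square-corollary}(1). Since $g_M$ is additive, $FM\ne0$ if and only if $g_M$ is non-zero on $\Gamma$. The proof has six steps.

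\medskip
Step 1: We show that each indecomposable $M\in\calR_\Gamma$ lies in a triangle
\begin{equation}\label{resolution}
P_1\xrightarrow{\kappa}P_0\xrightarrow{\pi}M\to P_1[1]
\end{equation}
with $P_0,P_1\in\add S$ and with $\Phi P_1\to\Phi P_0\to FM\to0$ exact.

Apply Lemma~\ref{approximation-lemma} with $\calY=\Gamma$. Here $L=0$ by Corollary~\ref{square-corollary}(1), so the levels are already adapted. Since $b=0$, we obtain $K\cong P_1\oplus K'$ with $\Hom(X,K'[1])=0$ for $X$ far to the right in $\Gamma$. In view of (\ref{presentation}) it suffices to prove that $K'=0$.

Observe that no split monomorphism $\iota:Z\to K$ with $Z\ne0$ satisfies $\kappa\iota=0$. For otherwise $\iota$ factors through $M[-1]\to K$. As $M$ is indecomposable, this morphism is then a split monomorphism, which forces $\pi=0$ and $FM=0$. Now let $\iota:Z\to K$ be the inclusion of an indecomposable summand of $K'$. There are three cases, and each is impossible.

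If $Z\in\Gamma$, then $\dim\Hom(X,Z[1])\ge a(Z,\tau X)$. By Lemma~\ref{a-support-lemma} this is non-zero for vertices $X\in\Gamma$ of arbitrarily large level.

If $Z\in\calR$, then $g_{Z[1]}$ is additive and vanishes far to the right in $\Gamma$, so it vanishes on $\Gamma$. Hence $\Hom(Z,P_0)\cong D\Hom(\tau^{-1}P_0,Z[1])=0$, and $\kappa\iota=0$.

If $Z$ is a vertex outside $\Gamma$, then $\kappa\iota\in I$. By (\ref{divisible}) we have $\kappa\iota=g\alpha$, where $\alpha:Z\to V$ is left almost split and $g\in I(V,P_0)$. Since $\pi g=0$ by Corollary~\ref{square-corollary}(1), we may write $g=\kappa g'$. Then $\iota-g'\alpha$ is a split monomorphism whose composite with $\kappa$ is zero.

\medskip
Step 2: We show that each indecomposable object of $\calR$ lies in exactly one $\calR_\Lambda$. Let $M$ be as in Step 1, and let $X$ lie in a shift $\Lambda\ne\Gamma$. Then $\Hom(X,\pi)=0$ by Corollary~\ref{square-corollary}(1), so
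$$
g_M(X)\le\dim\Hom(X,P_1[1])=a(X,P_1[1])+a(P_1,\tau X)=a(X,P_1[1]).
$$
This is zero far to the right, so the additive function $g_M$ vanishes on $\Lambda$. This proves uniqueness.

Suppose that an indecomposable $N\in\calR$ lies in no $\calR_\Lambda$. Then there are no non-zero morphisms from $\calX$ to $N$, nor, by (\ref{serre}), from $N$ to $\calX$. By (\ref{resolution}) and its shifts, the same holds with any $\calR_\Lambda$ in place of $\calX$. The objects $N$ of this kind form a class which is closed under shift and has only zero morphisms to and from the remaining indecomposable objects. Since $\calC$ is connected the class is empty.

Taking direct sums of shifts of the triangles (\ref{resolution}) and of trivial triangles, we conclude that every object of $\calC$ is the cone of a morphism in $\calX$.

\medskip
Step 3: We show that $\calC$ has Auslander-Reiten triangles. This follows from the known fact that the objects which have Serre duals form a triangulated subcategory (see \cite{Che}), and we recall the argument. If $M$ is the cone of $X_1\to X_0$ in $\calX$, there is an exact sequence of functors
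\begin{multline*}
D\Hom(X_1,-)\to D\Hom(X_0,-)\to D\Hom(M,-)\\
\to D\Hom(X_1[1],-)\to D\Hom(X_0[1],-)
\end{multline*}
whose four outer terms are representable. Finitely presented functors on a triangulated category are closed under kernels, cokernels and extensions. So $E=D\Hom(M,-)$ is the cokernel of some $\Hom(-,f)$, and it embeds in $\Hom(-,C)$, where $C$ is the cone of $f$. Since $E$ is cohomological, its generator lifts to $E(C)$, and this splits the embedding. Idempotents split in $\calC$, so $E$ is representable. Dually $D\Hom(-,M)$ is representable. Thus $\calC$ has a Serre functor, and so has Auslander-Reiten triangles by \cite[Theorem I.2.4]{RV}.

\medskip
Step 4: We show that $F$ induces a fully faithful functor $\calR_\Gamma/[\calX]\to\reg H$. The argument follows the one familiar for cluster-tilted algebras \cite{BMR}. Let $M\in\calR_\Gamma$ be indecomposable, with triangle (\ref{resolution}), and let $N\in\calR$. Given a homomorphism $FM\to FN$, its composite with $\Phi P_0\to FM$ is induced by some $g:P_0\to N$, and $g\kappa=0$. So $g=t\pi$ for some $t:M\to N$, and $Ft$ is the given homomorphism.

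If $Ft=0$ then $t\pi=0$, so $t$ factors through $P_1[1]\in\calX$. Conversely, if $t$ factors through $\calX$ then $Ft=0$ by Corollary~\ref{square-corollary}(1). Hence
\begin{equation}\label{faithful}
\Hom(M,N)/[\calX](M,N)\cong\Hom_H(FM,FN).
\end{equation}
In particular $FM$ has a local endomorphism ring. Its dimension vector is the restriction of the non-negative additive function $g_M$, so it is regular by Lemma~\ref{hereditary-lemma}(3).

\medskip
Step 5: We show that every regular module $R$ is isomorphic to $FN$ for some $N\in\calR_\Gamma$. Choose $q:P_1\to P_0$ in $\add S$ inducing a projective resolution $0\to\Phi P_1\to\Phi P_0\to R\to0$, and let $N$ be its cone. For every $X\in\calX$, Lemma~\ref{hereditary-lemma}(4) gives
\begin{align*}
\Ker\calA(q,X)&\cong\Hom_H(R,\Phi X)=0,\\
\Ker\calA(X,q)&\cong\Tor_1^H(R,\calA(X,S))\cong D\Ext^1_H(R,D\calA(X,S))\\
&\cong\Hom_H(D\calA(X,S),\tau_HR)=0.
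\end{align*}
By the first of these and Corollary~\ref{square-corollary}(2), the map $I(X,q)$ is surjective. The snake lemma now gives
$$
\Coker\Hom(X,q)\cong\Coker\calA(X,q),\qquad\Ker\Hom(X,q)\cong\Ker I(X,q).
$$
These spaces have dimensions $a(X,P_0)-a(X,P_1)$ and $a(P_1,\nu X)-a(P_0,\nu X)$. From the exact sequence
$$
0\to\Coker\Hom(X,q)\to\Hom(X,N)\to\Ker\Hom(X[-1],q)\to0
$$
we obtain $g_N(X)=\langle X,P_0\rangle-\langle X,P_1\rangle$. This function is additive on $\calX$, so $N\in\calR$. It vanishes outside $\Gamma$, so $N\in\calR_\Gamma$ by Step 2. When $X=S$ the last term of the sequence is zero, because $a(P_1,\tau S)=0$. Hence $FN\cong R$.

Thus $\calR_\Gamma/[\calX]\simeq\reg H$, and by shifting the same holds for each $\calR_\Lambda$. By Step 2 and (\ref{faithful}), all morphisms between different $\calR_\Lambda$ lie in $[\calX]$. This proves Theorem~\ref{structure-theorem}(2).

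\medskip
Step 6: We identify the quiver. There are no arrows between $\calX$ and $\calR$. For indecomposable $M,N\in\calR$ we have $[\calX](M,N)\subseteq\Rad^2(M,N)$, so the bimodule $\Rad(M,N)/\Rad^2(M,N)$ is the same in $\calC$ as in $\calC/[\calX]$. For regular modules the corresponding bimodule is the same in $\reg H$ as in $\modu H$, since an almost split sequence ending at a regular module has regular terms. So the indecomposable objects of each $\calR_\Lambda$ form a union of components, isomorphic as a labelled quiver to the union of the regular components of $H$.

The isomorphism respects the translation. Indeed, on both sides the immediate successors of $\tau M$ are the immediate predecessors of $M$, and in a tube or in $\ZZ A_\infty$ a vertex is determined by its set of immediate successors. This proves Theorem~\ref{structure-theorem}(3). Tubes and $\ZZ A_\infty$ have tree class $A_\infty$, so together with Steps 2 and 3 it also proves Theorem~\ref{main-theorem}.

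\medskip
The finiteness hypothesis cannot simply be omitted. In the bounded derived category of $k[x]/(x^2)$ the indecomposable perfect complexes form a stable component $\ZZ A_\infty$. It does not generate the category, and no Auslander-Reiten triangle ends at the simple module.

\section{Proof of Corollary~\ref{algebra-corollary}}\label{algebra-section}

In both parts the triangulated category is generated by the simple modules, and these are linked by non-zero extension groups. So it is not the direct sum of two non-zero triangulated subcategories, and the results of Section~\ref{structure-section} apply to the given component $\Gamma$.

\medskip
(1) Let $X\in\Gamma$. For each simple module $E$, the space $\Hom(X,E[i])\cong D\Hom(E[i],\nu X)$ is zero for large $i$, so $X$ is a perfect complex. Consequently, for each $Y$ we have $\Hom(X,Y[i])=0$ for all but finitely many $i$.

Suppose that $\Gamma[m]=\Gamma$ with $m>0$. Replacing $m$ by a multiple, we may assume that $[m]$ preserves each $\tau$-orbit. It commutes with $\tau$ and fixes no vertex, so it acts on each orbit as a non-zero power of $\tau$. Thus $[m]$ has finitely many orbits on $\Gamma$, and $f_X$ has finite support, contrary to Lemma~\ref{support-lemma}. Hence the shifts of $\Gamma$ are all distinct.

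By Theorem~\ref{hom-theorem},
$$
\dim\Hom(S,S[i])=a(S,S[i])+a(S[i-1],\tau S).
$$
The second term is always zero, and the first is zero for $i\ne0$. So $\End(S)=H$ and $\Hom(S,S[i])=0$ for $i\ne0$. The triangulated subcategory generated by $S$ contains $\Gamma$, by means of the meshes, and so it is all of $D^b(\modu A)$. Therefore $S$ is a tilting complex, and $A$ is derived equivalent to $H$ by Rickard's theorem \cite{Ric}.

\medskip
(2) By Theorem~\ref{structure-theorem}, applied to the stable module category, it only remains to bound the number $n$ of distinct shifts of $\Gamma$. An indecomposable object receives non-zero morphisms from at most two of them. This follows from Theorem~\ref{hom-theorem} if it lies in $\calX$, and from Step 2 of Section~\ref{structure-section} if it lies in $\calR$. On the other hand, every non-projective module has a morphism to a simple module which is non-zero in the stable category. Hence $n\le2s$.

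\end{document}
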